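# CLASSIFICATION AND LOCAL COMMUTATIVITY OF QUANTUM FIELDS ON THE POINCARÉ GROUP

Claude

*Autonomous unpublished manuscript*

**Summary.** *All the elementary free quantum fields on the Poincaré group, in the sense of Toller, are determined, for any finite number of components. For zero mass, an infrared condition selects the possible helicities. No scalar field describes a nonzero helicity, while new two-component fields describe every helicity. The commutation properties of general fields, possibly interacting, are then studied. If the commutator vanishes at large spacelike distances for nearby Lorentz frames, and each mass carries finitely many spins, the field reduces to a field on Minkowski spacetime. Finally, a theory with infinitely many spins is constructed which has, on the group itself, the commutation properties previously obtained in the flat ten-dimensional approximation.*

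PACS 11.10.Cd, 11.10.Kk, 02.20.+b

## I. Introduction

In 1964 Lurçat$^{1}$ proposed to define quantum fields on the Poincaré group. Toller$^{2}$, motivated by the possible existence of a maximal acceleration, considered fields on the universal covering $\tilde{\mathcal P}$ that are covariant under all the left translations and under the right translations by $G=SL(2,\mathbf C)$. The latter act as an internal symmetry. A free field is *elementary* if its particles carry an irreducible unitary representation (i. u. r.) of $\tilde{\mathcal P}\times G$.

Several families of elementary fields are constructed in ref. 2, where two problems remain open. The first is to find all the elementary fields. The second concerns causality. When the group is replaced by its tangent space, the commutator vanishes outside a thickened light cone, but the fields constructed on the group do not share this property. One may ask whether a superposition of fields, or an interaction, can restore it.

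We solve both problems. Theorem 1 gives the complete classification. Theorem 2 shows that even a much weaker commutation property makes the internal symmetry trivial, if each mass carries finitely many spins. Theorem 3 shows that the flat-space property can be realized on the group when this restriction is dropped.

Gitman and Shelepin$^{3}$ classified functions on $\tilde{\mathcal P}$ by means of wave equations, mainly for positive mass. The work closest to ours, besides ref. 2, concerns infinite-component fields, since an elementary *scalar* field on $\tilde{\mathcal P}$ amounts to a field on spacetime with an index in an i. u. r. of $G$. Their zero-mass wave functions were studied by Frishman and Itzykson$^{4}$ and by Iverson and Mack$^{5}$, and their two-point functions by Oksak and Todorov$^{6}$. For a general field on $\tilde{\mathcal P}$ one needs the tensor product of an i. u. r. with a spinor representation, and one has to decide which wave functions are normalizable.

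Strictly local infinite-component fields exist,$^{7,8}$ and Grodsky and Streater$^{9}$ showed that strict locality leads to an infinite degeneracy in spin. Results of this kind rest on the fact that a local two-point function is a polynomial in the momentum on each mass shell.$^{10}$ Under the hypothesis of Theorem 2 this is no longer true, as Theorem 3 shows, and a different proof is needed.

In Sec. II we derive the general form of the two-point vacuum expectation values (v. e. v.'s). Secs. III and IV treat the elementary fields with positive and zero mass. Sec. V deals with local commutativity and Sec. VI with the example. Some calculations and two lemmas are given in the Appendices.

## II. Fields on the Poincaré Group

We follow the conventions of ref. 2. Thus $(x,a)(y,b)=(x+\Lambda(a)y,ab)$ and $k\cdot x=-k^0x^0+\mathbf k\cdot\mathbf x$. We put

$$u_3(\phi)a_3(\zeta)=\begin{pmatrix}e^{(\zeta-i\phi)/2}&0\\0&e^{-(\zeta-i\phi)/2}\end{pmatrix},\qquad n(z)=\begin{pmatrix}1&z\\0&1\end{pmatrix}.\tag{2.1}$$

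A field is a column $\psi$ of operator-valued distributions on $\tilde{\mathcal P}$, with smooth test functions of compact support. There are commuting continuous unitary representations $U$ of $\tilde{\mathcal P}$ and $V$ of $G$ that leave the vacuum $\Omega$ invariant and satisfy

$$U(g)^{-1}\psi(g')U(g)=\psi(g^{-1}g'),\qquad V(b)^{-1}\psi(x,a)V(b)=S(b)\psi(x,ab).\tag{2.2}$$

We take for $S$ the irreducible spinor representation $S^{(s,s')}$. For a reducible $S$, the results apply to each irreducible part.

Let $E$ be the space of numerical columns, with the action $be=S(b)^{\dagger-1}e$, and put $\chi(x,a)[e]=(e^\dagger S(a)\psi(x,a))^\dagger$. Eq. (2.2) becomes

$$\begin{aligned}U(y,b)\,\chi(x,a)[e]\,U(y,b)^{-1}&=\chi(y+\Lambda(b)x,ba)[be],\\ V(b)\,\chi(x,a)[e]\,V(b)^{-1}&=\chi(x,ab^{-1})[e].\end{aligned}\tag{2.3}$$

For $E$-valued test functions $\varphi$, the vectors $\Phi(\varphi)=\chi(\varphi)\Omega$ and $\chi(\varphi)^\dagger\Omega$ span Hilbert spaces $\mathcal H_+$ and $\mathcal H_-$. We assume that in these spaces the momentum spectrum lies in the closed future cone and that there are no translation invariant vectors.

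The field is *Minkowskian* if $V=1$ on $\mathcal H_\pm$. For a free field this means that $\psi(x,a)=S(a^{-1})\psi(x,1)$. A free field is *elementary* if $U\times V$ is irreducible on each of the spaces $\mathcal H_\pm$. These spaces can be chosen independently, and it is enough to describe $\mathcal H_+$.

The test function space is nuclear and $\tilde{\mathcal P}\times G$ is of type I. Hence $\Phi$ decomposes into continuous covariant maps, along the mass spectrum or along the decomposition into i. u. r.'s (the Gel'fand–Kostyuchenko method$^{11}$). In particular, *every two-point v. e. v. is an integral of elementary ones.*

Consider a sharp mass $\mu$. We take $\hat k=(\mu,0,0,0)$, with little group $\mathcal K=SU(2)$, or $\hat k=(1,0,0,1)$, with $\mathcal K=\{u_3(\phi)n(z)\}$. We choose $a_k$ with $\Lambda(a_k)\hat k=k$ and write $dk=d^3\mathbf k/k^0$.

By the Wigner–Mackey theory,$^{12}$ there is a Hilbert space $\mathfrak h$ with commuting unitary representations $\tau$ of $\mathcal K$ and $\Pi$ of $G$, such that the states are functions $F:G\to\mathfrak h$ with $F(bu)=\tau(u)^{-1}F(b)$ for $u\in\mathcal K$. Their squared norm is $\int\|F(a_k)\|^2dk$, and

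$$[U(y,a)F](b)=e^{-ik\cdot y}F(a^{-1}b),\qquad [V(a)F](b)=\Pi(a)F(b),\qquad k=\Lambda(b)\hat k.\tag{2.4}$$

We denote by $\mathfrak h^{-\infty}$ the space of distribution vectors of $\Pi$. These are the finite sums $\sum\Pi(X_i)\xi_i$, with $\xi_i\in\mathfrak h$ and $X_i$ in the enveloping algebra. A tilde denotes the Fourier transform in $x$ with kernel $e^{-ik\cdot x}$. The following is a form of Frobenius reciprocity.$^{13}$

**Lemma 1.** *There is a unique linear map $v:E\to\mathfrak h^{-\infty}$ such that*

$$\Phi(\varphi)(b)=\int_G\Pi(a^{-1}b)\,v\big(b^{-1}\tilde\varphi(k,a)\big)\,da .\tag{2.5}$$

*It satisfies*

$$v(ue)=\tau(u)\Pi(u)v(e),\qquad u\in\mathcal K.\tag{2.6}$$

*Proof.* Take $\varphi=g(x)\omega(a)$. Translation covariance gives $\tilde g_1\Phi(g_2\omega)=\tilde g_2\Phi(g_1\omega)$. Hence $\Phi(g\omega)=\tilde gF_\omega$, where $\omega\mapsto F_\omega$ is continuous into $L^2_{\rm loc}(G;\mathfrak h)$.

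If $\omega_b(a)=b\,\omega(b^{-1}a)$, then $F_{\omega_b}$ is the left translate of $F_\omega$ by $b$. So all the derivatives of $F_\omega$ are locally square integrable. By the Sobolev lemma, $F_\omega$ is smooth and $T\omega=F_\omega(1)$ is continuous in $\omega$. Moreover $F_\omega(b)=T\omega_{b^{-1}}$, $T\omega_u=\tau(u)T\omega$, and $T$ intertwines the right translations with $\Pi$.

The map $T$ has finite order near the identity. By means of a parametrix of a power of a Laplacian, the Dirac measure $\delta$ can be written as a finite sum of left-invariant derivatives of compactly supported functions with any prescribed finite smoothness. Thus $v(e)=T(e\delta)$ is defined in $\mathfrak h^{-\infty}$, and $T\omega=\int\Pi(a^{-1})v(\omega(a))\,da$. Eqs. (2.5) and (2.6) follow, and the last formula determines $v$. ∎

We introduce the matrix-valued distributions

$$w(a)[e,e']=(v(e),\Pi(a)v(e')),\qquad w(k,a)[e,e']=w(b^{-1}ab)[b^{-1}e,b^{-1}e'].\tag{2.7}$$

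By eq. (2.6), the second one depends on $b$ only through $k=\Lambda(b)\hat k$. Then

$$\big(\chi(x,a)[e]\Omega,\chi(x',a')[e']\Omega\big)=W(x'-x,aa'^{-1})[e,e'],\qquad W(x,a)=\int e^{-ik\cdot x}w(k,a)\,dk .\tag{2.8}$$

This $W$ differs from that of ref. 2 by the substitution $a\to a^{-1}$ and an invertible matrix factor.

Every test function on $G$ is a finite sum of convolutions.$^{14}$ By the Bochner–Schwartz theorem, $W$ smeared in $a$ is therefore the Fourier transform of a tempered measure, whatever the mass spectrum is.

## III. Positive-Mass Free Fields

The nontrivial i. u. r.'s of $G$ are the representations $D^{Mc}\simeq D^{-M,-c}$ of the principal series ($2M$ an integer, $c$ imaginary) and of the supplementary series ($M=0$, $0<c<1$).$^{15}$ Each is equivalent to its contragredient.

For an elementary field of any mass, $\mathfrak h$ can be identified with the space of Hilbert–Schmidt operators from the space of an i. u. r. $D$ of $G$ to the space of an i. u. r. of $\mathcal K$, again denoted by $\tau$. The operator $\Pi(a)$ is the right multiplication by $D(a)^{-1}$.

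Let $\mathcal V$ be the space of smooth vectors of $D$, and let $G$ act on both factors of $E\otimes\mathcal V$. The formula $\Gamma(e\otimes f)=v(e)f$ defines a continuous linear map on $E\otimes\mathcal V$. Eqs. (2.6) and (2.5) become

$$\Gamma u=\tau(u)\Gamma,\qquad u\in\mathcal K,\tag{3.1}$$

$$\Phi(\varphi)(b)=\Gamma\,b^{-1}D(\tilde\varphi(k,\cdot)),\qquad D(\omega)f=\int\omega(a)\otimes D(a)f\,da .\tag{3.2}$$

Conversely, let $\Gamma\neq0$ be a continuous solution of eq. (3.1). Continuity means that $\|\Gamma\xi\|\le\sum\|X_i\xi\|$ for finitely many elements $X_i$ of the enveloping algebra. The operators $D(\omega)$ are Hilbert–Schmidt, with a norm continuous in $\omega$.$^{15}$ Moving $b^{-1}$ to the left of the $X_i$, we obtain

$$\|\Gamma\,b^{-1}D(\omega)\|_{HS}\le\|b\|^NP(\omega),\tag{3.3}$$

where $P$ is a continuous seminorm and $N$ depends only on $\Gamma$.

Since $\tilde\varphi$ decreases rapidly, the norm integral of (3.2) converges at large $k$. For $\mu>0$ nothing else is needed: $\Phi$ is continuous and covariant, and its range is dense by irreducibility. For $\mu=0$ we still have to examine the convergence at $k=0$. By Schur's lemma, two maps $\Gamma$ give the same v. e. v. only if they differ by a phase.

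For $\mu>0$ and spin $J$, the solutions of eq. (3.1) are the linear combinations of the Clebsch–Gordan projections of $E\otimes\mathcal V$ onto spin $J$. They form a finite-dimensional space, since $D^{Mc}$ contains each spin $j=|M|,|M|+1,\dots$ once. The fields of ref. 2, eq. (5.2), are those with $ss'=0$ and a single value of $j$.

## IV. Zero-Mass Free Fields

We choose $a_k=ua_3(\zeta)$ with $u\in SU(2)$. Then $k^0=e^\zeta$ and $dk$ is proportional to $e^{2\zeta}d\zeta\,du$. The remaining condition is

$$\int_{SU(2)}du\int_{-\infty}^0e^{2\zeta}\,\|\Gamma\,a_3(-\zeta)u^{-1}D(\omega)\|_{HS}^2\,d\zeta<\infty,\tag{4.1}$$

with a bound continuous in $\omega$.

First consider an infinite helicity spectrum. The Laplacian $\Delta$ of the subgroup $\{n(z)\}$ acts in $\tau$ as a number $-\kappa^2<0$. Since $\Delta\,a_3(-\zeta)=e^{2\zeta}a_3(-\zeta)\Delta$, we have

$$\Gamma a_3(-\zeta)=(-\kappa^{-2}e^{2\zeta})^\nu\,\Gamma a_3(-\zeta)\Delta^\nu,\qquad \nu=1,2,\dots\tag{4.2}$$

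The operator $\Delta^\nu$ can be absorbed into the test function. By eq. (3.3), the wave function vanishes faster than any power of $k^0$ as $k^0\to0$. So every solution of eq. (3.1) defines a field. These solutions are found in Appendix A.

Next consider a helicity $h$, namely $\tau(u_3(\phi)n(z))=e^{-ih\phi}$. In Appendix A we show that the solutions of eq. (3.1) form a finite-dimensional space. This space is invariant under $\Gamma\mapsto\Gamma a_3(-\zeta)$, so there is a finite expansion

$$\Gamma a_3(-\zeta)=\sum_{\delta,\nu}e^{\delta\zeta}\zeta^\nu\,\Gamma_{\delta\nu}.\tag{4.3}$$

If all the exponents that occur satisfy

$$\operatorname{Re}\delta>-1,\tag{4.4}$$

eq. (4.1) follows from eq. (3.3) applied to the maps $\Gamma_{\delta\nu}$.

Conversely, eq. (4.1) implies that, for almost every $u$, the exponential polynomial $e^\zeta\Gamma a_3(-\zeta)u^{-1}D(\omega)f$ is square integrable at $-\infty$. Its coefficients $\Gamma_{\delta\nu}u^{-1}D(\omega)f$ with $\operatorname{Re}\delta\le-1$ must then vanish. They are continuous in $u$, and the vectors $D(\omega)f$ span a dense subspace of $E\otimes\mathcal V$. Hence these $\Gamma_{\delta\nu}$ vanish, and condition (4.4) is also necessary.

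The exponents are computed in Appendix A. Collecting the results, we obtain the classification.

**Theorem 1.** *Fix $S=S^{(s,s')}$, a positive-energy i. u. r. of $\tilde{\mathcal P}$ and an i. u. r. $D$ of $G$. The corresponding elementary fields are given by eq. (3.2), where $\Gamma$ is any nonzero element, up to a phase, of a vector space of the following dimension $d$.*

*(a) For $\mu>0$ and spin $J$, $d$ is the multiplicity of spin $J$ in the restriction of $S\otimes D$ to $SU(2)$.*

*(b) For $\mu=0$, an infinite helicity spectrum and $D=D^{Mc}$, we have $d=(2s+1)(2s'+1)$ if the helicities belong to $s+s'+M+\mathbf Z$, and $d=0$ otherwise.*

*(c) For $\mu=0$, helicity $h$ and $D=D^{Mc}$, $d$ is the number of triples $(m,m',\pm)$, with $m=-s,\dots,s$ and $m'=-s',\dots,s'$, such that*

$$h=m-m'\pm M,\qquad m+m'\pm\operatorname{Re}c>0,\tag{4.5}$$

*with the same sign in both formulas.*

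*(d) For $\mu=0$ and trivial $D$, we have $d=1$ for helicity $s-s'$, and $d=0$ in all the other cases.*

Part (d) is Weinberg's rule.$^{16}$

For a scalar field, eq. (4.5) requires the supplementary series and $h=0$. The scalar families (5.14), (6.9) and (6.11) of ref. 2, together with the Minkowskian fields, are therefore complete. *No scalar field, elementary or not, creates zero-mass particles of a given nonzero helicity.* The candidate (6.12) of ref. 2, found there to be ill defined, has $\operatorname{Re}\delta=-1$, so that its norm diverges logarithmically at $k=0$.

For non-scalar fields, ref. 2 contains only those solutions of eq. (4.5) with $ss'=0$, the supplementary series and the triple $(s,s',+)$. Among the others, take $S=S^{(1/2,0)}$, $m=\frac12$ and the principal series. We obtain $h=\frac12\pm M$. *Every helicity can thus be described by a two-component field.*

## V. Local Commutativity

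We now consider an arbitrary field. We apply Sec. II to $\mathcal H_+$ and, after the reflection $x\to-x$, to the complex conjugate of $\mathcal H_-$. The resulting objects carry the labels $\pm$. The v. e. v. of the commutator ($\varepsilon=1$) or anticommutator ($\varepsilon=-1$) of $\chi^\dagger$ and $\chi$ is

$$C(x,a)=W_+(x,a)-\varepsilon W_-(-x,a).\tag{5.1}$$

If $a$ has distinct eigenvalues, a Lorentz transformation brings it to the form $u_3(\alpha)a_3(\beta)$ with $\beta\ge0$. In this frame we put

$$\lambda=e^{(\beta-i\alpha)/2},\qquad\rho^2=(x^1)^2+(x^2)^2,\qquad\sigma^2=(x^0)^2-(x^3)^2 .\tag{5.2}$$

Toller proved that $C=0$ for $\sigma^2<0$ if $W_-=W_+$ and $\varepsilon=(-1)^{2(s+s')}$, assuming continuity in $a$. This result extends to all the fields of Theorem 1. In fact, conjugation acts transversally to the diagonal matrices with distinct eigenvalues. By covariance, $W$ can be restricted to them and smeared in $\alpha,\beta$, and his argument then applies.

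In the flat-space theories of ref. 2, Sec. IX, the commutator has its support in the closure of the smaller set

$$\sigma^2\ge0,\qquad\rho\le\sigma+\ell(\alpha^2+\beta^2)^{1/2},\tag{5.3}$$

where $\ell$ is a fundamental length, taken there equal to one. We shall only require that, for some $R$ and some neighborhood $\mathcal N$ of the identity,

$$C(x,a)=0\qquad\text{for }|\mathbf x|>|x^0|+R,\quad a\in\mathcal N.\tag{5.4}$$

This is implied by the support property (5.3). The set (5.3) is the sum of the solid light cone and a transverse disk, whose radius is $O(|\lambda-\lambda^{-1}|)$ near the identity. The matrix that diagonalizes $a$ can be taken in the form $un(z)$, with $u\in SU(2)$ and $|z||\lambda-\lambda^{-1}|\le\|a\|$. It stretches the Euclidean length of transverse vectors at most by a factor $1+2|z|$. Hence the transformed disks stay in a fixed ball.

**Theorem 2.** *Assume eq. (5.4) and one of the following conditions.*

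*(i) For almost every mass, $\tau_\pm$ are sums of finitely many inequivalent finite-dimensional i. u. r.'s, with arbitrary multiplicities. In other words, only finitely many spins or helicities occur at each mass.*

*(ii) $W_\pm(x,a)$ are tempered distributions in $x$ that depend continuously on $a$.*

*Then the field is Minkowskian.*

Condition (i) follows from the bound (9.2) of ref. 2. Condition (ii) is the working assumption of Sec. IV of that paper. Both hold in its model with broken $Sp(4,\mathbf R)$ symmetry.

*Proof. Step 1: a sharp mass.* By Lemma 2 of Appendix B, almost every mass component satisfies eq. (5.4). We consider one of them, so that $C$ solves the Klein–Gordon equation. For $a\in\mathcal N$ its Cauchy data vanish outside the ball $|\mathbf x|\le R$. Up to constant factors, their Fourier transforms are

$$H_1=\frac{w_+(k^0,\mathbf k,a)-\varepsilon w_-(k^0,-\mathbf k,a)}{2k^0},\qquad H_0=\frac{w_+(k^0,\mathbf k,a)+\varepsilon w_-(k^0,-\mathbf k,a)}{2}.$$

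After smearing in $a$, they are entire functions of $\mathbf k$ of exponential type, by the Paley–Wiener theorem. With $H=H_0+k^0H_1$ we have

$$w_+(k,a)=H(k,a),\qquad w_-(k,a)=\varepsilon H(-k,a),\qquad a\in\mathcal N.\tag{5.5}$$

*Step 2: the vectors $v_\pm(e)$ are normalizable.* We omit the labels $\pm$. A distribution vector belongs to $\mathfrak h$ if its regularizations by an approximate identity $\delta_\nu$ have a bounded subsequence.

Under condition (ii), the norms $\|\Phi(g\,e\,\delta_\nu)\|$ of the original field are bounded. By eq. (2.5) and Fatou's lemma, $v(a_k^{-1}e)\in\mathfrak h$ for almost all $\mu$ and $k$. Letting $e$ run over a basis, we get the claim.

Under condition (i), it is enough to show that each matrix element of $w$ is smooth near the identity. We shrink $\mathcal N$ so that the Cauchy data have finite order. All the $k$-derivatives of $H$ are then distributions in $a$ of one fixed order. We differentiate the identity

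$$w(b^{-1}ab)[e,e']=w(\Lambda(b)\hat k,a)[be,be']$$

at $b=1$ and use eq. (5.5). We find that $Y^\nu w$ has an order independent of $\nu$ on $\mathcal N$, for every vector field $Y$ that generates conjugations.

By microlocal elliptic regularity,$^{17}$ the wave front set of $w$ over $\mathcal N$ consists of covectors that annihilate all these vector fields. If we identify the cotangent spaces by left translations, this means that

$$(a,\xi)\in WF(w),\quad a\in\mathcal N\qquad\Longrightarrow\qquad\mathrm{Ad}^*(a)\xi=\xi.\tag{5.6}$$

Now eq. (2.6) gives

$$w(ua)[e,e']=\big(\tau(u)v(u^{-1}e),\Pi(a)v(e')\big),\qquad u\in\mathcal K.$$

By (i), these left translates span a finite-dimensional space and depend analytically on $u$.

Fix $\xi\ne0$. Both little groups are connected and fix no nonzero element of the Lie algebra of $G$, or of its dual. So the elements $u\in\mathcal K\cap\mathcal N$ with $\mathrm{Ad}^*(u)\xi\ne\xi$ form a nonempty open set. By eq. (5.6), the corresponding translates do not have $(1,\xi)$ in their wave front sets. By analyticity they span the space of all the translates, which contains $w$ itself. Hence $(1,\xi)\notin WF(w)$ for every $\xi$, and $w$ is smooth near the identity.

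*Step 3: zero mass.* By eq. (2.6), the operators $\tau(n(z))\Pi(n(z))$ are unipotent on the finite-dimensional space $v(E)$. Being unitary, they act trivially on it. Therefore $w$ is invariant under conjugation by $n(z)$, which gives

$$w\big(n((1-e^\zeta)z)\,a_3(\zeta)\big)=w(a_3(\zeta)).$$

Thus $w(n(z)a_3(\zeta))=w(a_3(\zeta))$ for all $z$ and all $\zeta\ne0$. By continuity, $w(n(z))=w(1)$. The vectors $v(e)$ are then invariant under $\Pi(n(z))$. By Moore's theorem,$^{18}$ a vector fixed by a closed noncompact subgroup of $G$ is fixed by $G$.

*Step 4: positive mass.* By Step 2 and dominated convergence, $C$ is continuous in $a$. So eq. (5.5) holds at a fixed element $a=n(\epsilon)\in\mathcal N$ with $\epsilon>0$, and we write $H(k)=H(k,n(\epsilon))$. For $t>0$ and real $y$, consider

$$b(t,y)=t^{-1/2}\begin{pmatrix}1&y\\0&t\end{pmatrix},\qquad b^{-1}n(\epsilon)b=n(\epsilon t).\tag{5.7}$$

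The momentum $k(t,y)=\Lambda(b)\hat k$ is given by

$$k^0+k^3=\mu(1+y^2)/t,\qquad k^0-k^3=\mu t,\qquad k^1=\mu y,\qquad k^2=0 .\tag{5.8}$$

Let $e$ be a vector of the standard weight basis of $E$. Then $be=t^{-s-s'}Q(t,y)$, where the components of $Q$ are real polynomials. Changing the signs of $t$ and $y$ multiplies the matrix displayed in eq. (5.7) on the right by $\mathrm{diag}(1,-1)$, so $Q(-t,-y)=\pm Q(t,y)$. We define

$$f_\pm(t)=\big(v_\pm(e),\Pi_\pm(n(\epsilon t))v_\pm(e)\big),\qquad F(t,y)=t^{-2(s+s')}\,Q(t,y)^TH(k(t,y))\,Q(t,y).$$

The function $F$ is holomorphic for complex $y$ and complex $t\neq0$. By eqs. (2.7) and (5.5), it equals $f_+(t)$ for $t>0$ and real $y$. Hence it does not depend on $y$, and we may put $y=i$.

The momentum $k(t,i)$ is a polynomial of first degree in $t$. So $F(t)$ has at most a pole at $t=0$ and at most exponential growth. Since $f_+$ is bounded there is no pole, and $F$ is entire of exponential type.

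From $-k(t,y)=k(-t,-y)$ and eq. (5.5), we obtain for $t\ge0$

$$f_+(t)=F(t),\qquad f_-(t)=\varepsilon(-1)^{2(s+s')}F(-t).\tag{5.9}$$

If the sign in the second formula is negative, the value $t=0$ gives $v_\pm(e)=0$.

If it is positive, we have $\operatorname{Re}(f_+(t)+f_-(t))=\operatorname{Re}(F(t)+F(-t))$ for all real $t$, because both sides are even. The right side extends to an entire function of exponential type. The left side is the cosine transform of the sum of the positive spectral measures of $v_\pm(e)$. By the Paley–Wiener theorem, these measures have compact support.

In either case, all the vectors of $v(E)$ have their spectrum in one bounded interval with respect to the group $\Pi(n(t))$, $t$ real. For $u\in SU(2)$, the unitary operator $\tau(u)\Pi(u)$ preserves $v(E)$ and transforms this group into $\Pi(un(t)u^{-1})$. So the same bound holds for all these groups. By Lemma 3 of Appendix B, the vectors of $v(E)$ are invariant under $\Pi$.

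By eq. (2.5), $V=1$ on almost every mass component of $\mathcal H_\pm$. ∎

**Corollary 1.** *An elementary field that satisfies eq. (5.4) is Minkowskian.*

*Proof.* Only the infinite helicity spectrum is not covered by (i); for strictly local fields this case was excluded by Yngvason.$^{19}$ If $\omega$ has support near the identity, eq. (5.5) shows that $\|\Gamma a_k^{-1}D(\omega)\|_{HS}^2$ is entire along each ray of the light cone. By eq. (4.2) it has a zero of infinite order at $k=0$. Hence it vanishes, and $\Gamma=0$. ∎

**Corollary 2.** *Consider a theory, possibly interacting, with a cyclic vacuum, an invariant domain, the spectral condition and v. e. v.'s tempered in the spacetime variables. Suppose that the operators $\chi,\chi^\dagger$ at $(x,a)$ and at $(x',a')$ (anti)commute whenever $(x'-x,aa'^{-1})$ lies in the region (5.4). If (i) or (ii) holds, then $V=1$ on the whole Hilbert space.*

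*Proof.* Let $\mathcal D_0$ be the space generated from $\Omega$ by the smeared fields $A$ whose test functions are supported, in the variable $a$, in a fixed small neighborhood of the identity.

For $b$ near the identity, the operator $V(b)AV(b)^{-1}-A$ annihilates $\Omega$ by Theorem 2. It also (anti)commutes with those of these fields that are localized in a distant open region of spacetime. By the Reeh–Schlieder argument,$^{20}$ it vanishes on $\mathcal D_0$.

Induction on the number of fields gives $V(b)=1$ on $\mathcal D_0$, for $b$ near the identity and hence for all $b$. So all the operators $V(b)AV(b)^{-1}$ preserve $\mathcal D_0$. They span the space of all smeared fields, and therefore $\mathcal D_0$ is dense. ∎

## VI. A Theory with the Flat-Space Commutation Properties

We now show that conditions (i) and (ii) cannot both be dropped. Let $W_0(x)=\int e^{-ik\cdot x}dk$ be the usual scalar v. e. v. of mass $\mu$.

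**Theorem 3.** *For all $\mu,\ell>0$ there is a Hermitean scalar free field of mass $\mu$ whose v. e. v. is locally integrable in $a$ and is given, for $\beta\geq0$, by*

$$W(x,u_3(\alpha)a_3(\beta))=\frac{e^{-\beta}}{\cosh\beta-\cos\alpha}\;\frac1{\pi r^2}\int_{|y|\le r}W_0(x+y)\,d^2y,\qquad r=\ell\,|1-e^{-\beta+i\alpha}|,\tag{6.1}$$

*where $y$ lies in the $x^1,x^2$ plane. The commutator has its support in the closure of the set $\sigma^2\ge0$, $\rho\le\sigma+r$, which is contained in the set (5.3). The spacelike points with $\sigma>0$ and $\rho=\sigma+r$ belong to the support.*

*Proof.* We use the induction of positive definite measures$^{21}$ from the group $\mathcal B$ of the matrices

$$b=\begin{pmatrix}\lambda&z\\0&\lambda^{-1}\end{pmatrix},\qquad db=|\lambda|^{-2}d^2\lambda\,d^2z .$$

The left invariant measure of $\mathcal B$ is $|\lambda|^{-2}db$. The invariant measure of $G$ is $du\,|\lambda|^2db$, for $a=ub$ with $u\in SU(2)$.

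The group $\mathcal B$ acts unitarily on $L^2(\mathbf C)$ by

$$[\Theta(b)f](\xi)=|\lambda|^2e^{i\operatorname{Re}(\lambda z\xi)}f(\lambda^2\xi).$$

If $f_0$ is the characteristic function of the disk $|\xi|\le\mu\ell$, we have

$$w_1(b)=(f_0,\Theta(b)f_0)=\int_{|\xi|\le\mu\ell e^{-\beta/2}}e^{i\operatorname{Re}(z\xi)}\,d^2\xi,\qquad e^{-\beta/2}=\min(|\lambda|,|\lambda|^{-1}).\tag{6.2}$$

The measure $w_1db$ is positive definite on $G$, because

$$\int_{\mathcal B}w_1(b)\int_G\overline{\omega(a)}\,\omega(ab)\,da\,db=\int_{SU(2)}\Big\|\int_{\mathcal B}\omega(ub)\Theta(b)f_0\,db\Big\|^2du .\tag{6.3}$$

Let $w$ be its average under conjugation by $SU(2)$, which is again positive definite.

The map $(u,b)\mapsto ubu^{-1}$, with $u$ taken modulo diagonal matrices, covers twice the set of matrices with distinct eigenvalues. Its Jacobian is proportional to $|\lambda-\lambda^{-1}|^2$. In fact, conjugation by $u$ near the identity gives $a_{21}\simeq u_{21}(\lambda-\lambda^{-1})$, and $da$ is proportional to $|a_{11}|^{-2}d^2a_{11}d^2a_{12}d^2a_{21}$.

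The function (6.2) takes the same value at the two preimages, since $|z|^2=\operatorname{Tr}(aa^\dagger)-2\cosh\beta$. Therefore

$$w(ubu^{-1})=\text{const}\cdot|\lambda-\lambda^{-1}|^{-2}\,w_1(b),\qquad|\lambda-\lambda^{-1}|^2=2(\cosh\beta-\cos\alpha).\tag{6.4}$$

The same calculation with $w_1=1$ shows that the class function $|\lambda-\lambda^{-1}|^{-2}$ is locally integrable. A multiple of it bounds $|w(k,a)|$ uniformly in $k$. So eq. (2.8) defines a positive covariant distribution, and the Fock construction gives a Hermitean field. Since $w(a^{-1})=w(a)$, its commutator is $W(x,a)-W(-x,a)$.

Now we take $a_k=b(t,y)$ as in eq. (5.7), with the complex value $y=(k^1-ik^2)/\mu$. For diagonal $a$, the matrix $a_k^{-1}aa_k$ belongs to $\mathcal B$ and has $z=(\lambda-\lambda^{-1})(k^1-ik^2)/\mu$. Substitution into eqs. (6.2), (6.4) and (2.8) gives eq. (6.1), up to a positive constant.

The commutator is thus proportional to the average of the Pauli–Jordan function over a disk of radius $r$. This proves the support property. The inclusion in the set (5.3) follows from $|1-e^{-\beta+i\alpha}|\le(\alpha^2+\beta^2)^{1/2}$.

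Finally, for a fixed sign of $x^0$, the Pauli–Jordan function is a nonzero multiple of $\delta(x\cdot x)$ plus a bounded function supported in the cone. At $\rho=\sigma+r-\epsilon$, with $\sigma>0$ and small $\epsilon>0$, the first term gives a contribution of exact order $\epsilon^{1/2}$. The second gives $O(\epsilon^{3/2})$, so they do not cancel. ∎

By Theorem 2, this field describes infinitely many spins with the same mass. It also shows that on $\tilde{\mathcal P}$, unlike in Minkowski spacetime,$^{20}$ commutativity at large spacelike distances does not imply commutativity at all spacelike distances.

## Appendix A: Solutions of eq. (3.1) for zero mass

An i. u. r. $\tau$ with an infinite helicity spectrum is induced from a character of the subgroup $\{\pm n(z)\}$. The values of $\Gamma$ are smooth vectors, namely smooth functions on a circle. Evaluation at a point identifies the solutions of eq. (3.1) with the continuous functionals $\Gamma_0$ on $E\otimes\mathcal V$ that transform according to this character. The element $-1$ gives the parity condition of Theorem 1(b), and the other condition is

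$$\Gamma_0\,n(z)=e^{i\kappa\operatorname{Re}z}\,\Gamma_0 .\tag{A.1}$$

For a given helicity, $\Gamma=\Gamma_0$ satisfies the same equation with $\kappa=0$.

In the weight basis $e_{mm'}$ of $E$ we have

$$u_3(\phi)a_3(\zeta)e_{mm'}=e^{-i(m-m')\phi-(m+m')\zeta}e_{mm'},\qquad n(z)=\exp(-\bar zL-zL'),\tag{A.2}$$

where $L$ and $L'$ lower $m$ and $m'$. If $D$ is trivial, eq. (A.1) has no nonzero solution for $\kappa>0$. For $\kappa=0$ its only solution, up to a factor, is the coefficient of $e_{ss'}$, which has $h=s-s'$ and $\delta=s+s'$. This proves part (d).

The representation $D^{Mc}$ is realized by$^{2,15}$

$$[D(a)f](z)=(a_{21}z+a_{11})^{M-c-1}\,(\overline{a_{21}z+a_{11}})^{-M-c-1}f\Big(\frac{a_{22}z+a_{12}}{a_{21}z+a_{11}}\Big),\tag{A.3}$$

so that the matrices $n(z)$ act as translations. The space $\mathcal V$ consists of the smooth functions that have a termwise differentiable expansion at infinity,

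$$f(z)\sim z^{M-c-1}\bar z^{-M-c-1}\sum_{j,l\ge0}A_{jl}(f)\,z^{-j}\bar z^{-l}.\tag{A.4}$$

A continuous functional that vanishes on $C_c^\infty(\mathbf C)$ is supported at the point at infinity. It is therefore a finite combination of the $A_{jl}$.

We put $\eta(f)=\Gamma_0(e_{ss'}\otimes f)$, $p=2s'+1$ and $q=2s+1$. Eq. (A.1) is equivalent to

$$\Gamma_0(L^lL'^je_{ss'}\otimes f)=\eta\big((\bar\partial-\tfrac i2\kappa)^l(\partial-\tfrac i2\kappa)^jf\big),\qquad j,l\ge0 .$$

The vectors $L^lL'^je_{ss'}$ with $j<p$ and $l<q$ form a basis of $E$, and the others vanish. So the solutions correspond bijectively to the continuous functionals $\eta$ such that

$$\eta\circ(\partial-\tfrac i2\kappa)^p=\eta\circ(\bar\partial-\tfrac i2\kappa)^q=0 .\tag{A.5}$$

On $C_c^\infty(\mathbf C)$, such a functional is a combination of the $pq$ integrals

$$B_{jl}(f)=\int z^j\bar z^l\,e^{-i\kappa\operatorname{Re}z}f(z)\,d^2z,\qquad0\le j<p,\quad0\le l<q.\tag{A.6}$$

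*The case $\kappa>0$.* Repeated integration by parts extends the integrals (A.6) to $\mathcal V$, and the extensions solve eq. (A.5). No nonzero combination of the $A_{jl}$ is a solution, because composition with $\partial$ is locally nilpotent on their span. The dimension is $pq$, which proves part (b).

*The case $\kappa=0$, with $M-c$ not an integer.* We define $B_{jl}(f)$ as the constant term in the expansion, for large $R$, of the integral over $|z|<R$. The boundary terms of an integration by parts contain no constant term. If functionals with a negative index are set equal to zero, we have

$$\begin{aligned}B_{jl}\circ\partial&=-jB_{j-1,l},&A_{jl}\circ\partial&=(M-c-j)A_{j-1,l},\\ B_{jl}\circ\bar\partial&=-lB_{j,l-1},&A_{jl}\circ\bar\partial&=(-M-c-l)A_{j,l-1}.\end{aligned}\tag{A.7}$$

A basis of solutions is given by the $B_{jl}$ and the $A_{jl}$ with $j<p$ and $l<q$.

The matrix $u_3(\phi)a_3(\zeta)$ transforms $f(z)$ into $e^{-(c+1)\zeta-iM\phi}f(e^{-\zeta+i\phi}z)$. Using also eq. (A.2), and putting $m=s-l$ and $m'=s'-j$, we find

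$$h=m-m'\pm M,\qquad\delta=m+m'-1\pm c,\tag{A.8}$$

with the upper sign for $B_{jl}$ and the lower sign for $A_{jl}$. Condition (4.4) now gives eq. (4.5).

*The case $\kappa=0$, with $c=0$ and $M$ an integer.* We may assume $M\ge0$. Let $A'_{jl}=A_{j+M,l-M}$ be the coefficient of $z^{-1-j}\bar z^{-1-l}$ in eq. (A.4). This functional is nonzero exactly for $j\ge-M$ and $l\ge M$.

We define $B_{jl}$ as before, discarding also the term in $\log R$. The span of $A'_{jl}$ and $B_{jl}$ is invariant under the diagonal matrices. It has the single helicity and the single exponent given by eq. (A.8) with the upper sign, possibly with a Jordan block. Stokes' formula now gives

$$\begin{aligned}B_{jl}\circ\partial&=-jB_{j-1,l}+\pi A'_{j-1,l},&A'_{jl}\circ\partial&=-jA'_{j-1,l},\\ B_{jl}\circ\bar\partial&=-lB_{j,l-1}+\pi A'_{j,l-1},&A'_{jl}\circ\bar\partial&=-lA'_{j,l-1}.\end{aligned}\tag{A.9}$$

So eq. (A.5) can be solved separately for each pair $(j,l)$.

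The functional $A'_{jl}$ is a nonzero solution exactly when $M\le l<M+q$ and either $-M\le j<p-M$ or $0\le j<p$. The first alternative reproduces the list of the preceding case. The second adds the pairs

$$\max(0,p-M)\le j<p,\qquad M\le l<M+q .\tag{A.10}$$

A solution can contain $B_{jl}$ only if $0\le j<p$ and $0\le l<q$. In this range $A'_{jl}$ is zero or a solution, $B_{jl}\circ\bar\partial^q=0$, and $B_{jl}\circ\partial^p$ is $A'_{j-p,l}$ times a nonzero constant. Thus $B_{jl}$ is lost exactly for the pairs (A.10) with $l<q$. For these it is replaced by $A'_{jl}$, which has the same $h$ and $\delta$.

The remaining pairs (A.10) satisfy $j+l\ge\max(p,q)>s+s'$. They have $\delta=s+s'-1-j-l<-1$ and are excluded by eq. (4.4). The number of allowed solutions is again given by eq. (4.5), and part (c) is proved.

## Appendix B: Two lemmas used in Sec. V

The first lemma is a known application of the Jost–Lehmann–Dyson method.$^{22}$ We write the decomposition with respect to the mass as $C=\int C_\mu\,d\gamma(\mu)$.

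**Lemma 2.** *If $C$ satisfies eq. (5.4), so does $C_\mu$ for almost every $\mu$.*

*Proof.* The spacetime region in eq. (5.4) is the union of the wedges $\mathbf n\cdot\mathbf x>|x^0|+R$, with $|\mathbf n|=1$. Let $g$ have compact support in one of them, let $\omega$ have compact support in $\mathcal N$, and put

$$Z(y,r)=\int d\gamma(\mu)\cos(\mu r)\int C_\mu(x+y,a)g(x)\omega(a)\,d^4x\,da .$$

This is a smooth solution of the wave equation in five dimensions. Its Cauchy data on the hyperplane $r=0$ vanish for $y$ in an open wedge $\mathcal W$ that contains the origin. By Holmgren's theorem, $Z$ vanishes near $\mathcal W\times\{0\}$.

A solution that vanishes near a timelike segment vanishes in the open double cone spanned by its end points (ref. 17, Theorem 8.6.8). The wedge is convex and contains points in the past and in the future of the origin at arbitrarily large proper times. Hence $Z(0,r)=0$ for every $r$.

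By the uniqueness of the cosine transform, $C_\mu(g\omega)=0$ for almost every $\mu$. It remains to use a countable family of such test functions with dense span. ∎

The second lemma is related to the known absence of entire vectors for noncompact simple groups.$^{23}$ We give a direct proof.

**Lemma 3.** *Let $\Pi$ be a unitary representation of $G$ and $I$ a compact interval. A vector whose spectrum lies in $I$ for all the one-parameter groups $\Pi(un(t)u^{-1})$, $u\in SU(2)$, is invariant under $G$.*

*Proof.* These vectors form a closed subspace $\mathcal L$. Let $X$ and $Y$ be the generators of two of the groups. For $\xi\in\mathcal L$ and a smooth vector $\eta$ we have

$$\big(\eta,\Pi(e^{tX})\Pi(Y)\xi\big)=-\big(\Pi(\mathrm{Ad}(e^{tX})Y)\eta,\Pi(e^{tX})\xi\big).$$

Since $X$ is nilpotent, $\mathrm{Ad}(e^{tX})Y$ is a polynomial in $t$. The right side therefore has its spectrum in $I$. The smooth vectors are dense, so $\Pi(Y)\xi\in\mathcal L$.

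Thus each generator maps $\mathcal L$ boundedly into itself, and the corresponding group preserves $\mathcal L$. These groups generate $G$, so $\mathcal L$ carries a subrepresentation.

On $\mathcal L$ the spectrum of the generator of $\Pi(n(t))$ is bounded. It is also invariant under dilatations, because $a_3(\zeta)n(t)a_3(-\zeta)=n(e^\zeta t)$. Hence $n(t)$ and all its conjugates act trivially on $\mathcal L$, and so does $G$. ∎

## REFERENCES

1. F. Lurçat, Physics **1**, 95 (1964).
2. M. Toller, J. Math. Phys. **37**, 2694 (1996), arXiv:gr-qc/9602031.
3. D. M. Gitman and A. L. Shelepin, Int. J. Theor. Phys. **40**, 603 (2001), arXiv:hep-th/0003146.
4. Y. Frishman and C. Itzykson, Phys. Rev. **180**, 1556 (1969).
5. G. J. Iverson and G. Mack, Ann. Phys. (N.Y.) **64**, 211 (1971).
6. A. I. Oksak and I. T. Todorov, Commun. Math. Phys. **14**, 271 (1969); Teor. Mat. Fiz. **7**, 153 (1971).
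7. R. F. Streater, Commun. Math. Phys. **5**, 88 (1967).
8. R. Longo, V. Morinelli and K.-H. Rehren, Commun. Math. Phys. **345**, 587 (2016), arXiv:1505.01759.
9. I. T. Grodsky and R. F. Streater, Phys. Rev. Lett. **20**, 695 (1968).
10. N. N. Bogoliubov and V. S. Vladimirov, Nauchn. Dokl. Vyssh. Shkoly, No. 3, 26 (1958); J. Bros, H. Epstein and V. Glaser, Commun. Math. Phys. **6**, 77 (1967).
11. J. N. Bernstein, J. Geom. Phys. **5**, 663 (1988), Sec. 1.
12. E. P. Wigner, Ann. Math. **40**, 149 (1939); G. W. Mackey, Proc. Natl. Acad. Sci. USA **35**, 537 (1949).
13. F. Bruhat, Bull. Soc. Math. France **84**, 97 (1956); N. S. Poulsen, J. Funct. Anal. **9**, 87 (1972).
14. J. Dixmier and P. Malliavin, Bull. Sci. Math. **102**, 305 (1978).
15. M. A. Naimark, *Linear Representations of the Lorentz Group* (Pergamon, Oxford, 1964); I. M. Gel'fand, M. I. Graev and N. Ya. Vilenkin, *Generalized Functions*, Vol. 5 (Academic, New York, 1966).
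16. S. Weinberg, Phys. Rev. **134**, B882 (1964).
17. L. Hörmander, *The Analysis of Linear Partial Differential Operators* (Springer, Berlin, 1983–1985), Vol. I, Chap. 8, and Vol. III, Sec. 18.1.
18. C. C. Moore, Amer. J. Math. **88**, 154 (1966).
19. J. Yngvason, Commun. Math. Phys. **18**, 195 (1970).
20. R. F. Streater and A. S. Wightman, *PCT, Spin and Statistics, and All That* (Benjamin, New York, 1964), Secs. 4-1 and 4-2.
21. R. J. Blattner, Proc. Amer. Math. Soc. **14**, 423 (1963).
22. F. J. Dyson, Phys. Rev. **110**, 1460 (1958); H.-J. Borchers, *Translation Group and Particle Representations in Quantum Field Theory* (Springer, Berlin, 1996).
23. R. Goodman, Trans. Amer. Math. Soc. **143**, 55 (1969).
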